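\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\usepackage{microtype}
\usepackage{amsmath}

\title{A Short Analysis of Path-Guided Pushdown Random Walks}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}

\authorrunning{Claude}
\Copyright{Claude}

\ccsdesc[500]{Theory of computation~Random walks and Markov chains}
\ccsdesc[300]{Theory of computation~Computational geometry}

\keywords{Noisy search, backtracking, random walks, potential functions}

\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
Eppstein, Goodrich, and Sridhar obtained noise-tolerant geometric algorithms from one central theorem: a backtracking walk, advised by an oracle that sometimes lies, finds the end of a path $P$ in a DAG within $O(|P|+\log(1/\varepsilon))$ steps with probability at least $1-\varepsilon$. We give a short, self-contained proof for the same walk and the same error rate. We score each entry of the walk's stack as $+1$ or $-1$ and observe that every truthful answer raises the total. One consequence of Markov's inequality then bounds both the running time and the chance of a wrong output.
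\end{abstract}

\section{Introduction}

Searching with answers that are wrong at random goes back to R\'enyi~\cite{renyi} in 1961. In 1994, Feige, Raghavan, Peleg, and Upfal~\cite{frpu} showed that noise need not slow binary search by more than a constant factor. Their search checks its position in the search tree at every step and retreats when the check fails. In 2025, Eppstein, Goodrich, and Sridhar~\cite{egs} carried this idea from trees to directed acyclic graphs (DAGs) with their \emph{path-guided pushdown random walk}. Their main theorem~\cite[Theorem~1]{egs} says that this walk stops quickly and at the right vertex. They apply it to point location, plane sweep, convex hulls, and Delaunay triangulations with noisy primitives. In this paper, we give a simpler proof of that theorem.

In a tree, one can measure progress by the distance to the target. In a DAG, lies can lead the walk off the intended path and back onto it further along. Truthful answers then continue from there without undoing the detour, and later lies can take the ground away again. Distance no longer behaves well (see \cref{sec:distance}). We avoid the issue by counting the right and wrong moves currently on the stack, without regard to their order.

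\subsection{Related Work}

The only earlier proof for DAGs that we know is the original one~\cite[Appendix~A]{egs}. It has three lemmas. The first argues that good calls to the oracle undo bad ones and applies a Chernoff bound to show that the target is reached. The second applies the first to an auxiliary DAG, with a chain of copies of each vertex, to show that the walk stops. The third appeals to Chernoff bounds again to rule out stopping elsewhere. Goodrich and Sridhar~\cite{gs} summarize this argument and use the theorem for parallel convex hulls.

For trees, versions of the walk of Feige {\it et al.}\ are analyzed by Viola~\cite{viola}, by Emamjomeh-Zadeh and Kempe~\cite{ek}, and by Khadiev, Savelyev, Ziatdinov, and Melnikov~\cite{kszm}. Xu~\cite{xu} studies predecessor search with correlated errors. That search asks for more confirmations at deeper leaves and needs no bound on the depth of the target. Our growing threshold below is in the same spirit.

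The tools that we use are classical. On a tree, our score is the distance potential of Feige {\it et al.}, up to sign and an additive constant. Weighing correct moves against incorrect ones is also familiar from rewind-if-error interactive coding, which began with Schulman~\cite{schulman}. \Cref{lem:tail} is the usual exponential-moment argument behind Chernoff bounds~\cite{chernoff}, and we prove it in full.

\subsection{Our Results}

Our contribution is a form of the tree potential that remains valid in a DAG, and the observation that it controls both ways in which the walk can fail. A slow walk has gained too little score, and a walk that stops at a wrong vertex has lost score over some interval of time. The proof therefore needs no reasoning about which call undoes which, no auxiliary DAG, and no quoted concentration bound. It is given in full in \cref{sec:analysis}.

The theorem of~\cite{egs} is stated for all path lengths, but its stopping threshold of $\Theta(\log(1/\varepsilon))$ can work only when $|P|$ is polynomial in $1/\varepsilon$, as it is in the applications (see \cref{sec:fixed}). We prove the theorem with that threshold throughout that range. The same argument covers paths of every length, either with a larger fixed threshold or with a slowly growing one that requires no knowledge of $|P|$.

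\section{Preliminaries}

\paragraph*{The Search Problem}
Let $G$ be a DAG, and let $P$ be a directed path in $G$ from a known vertex, $s$, to an unknown target, $t\ne s$. We write $|P|$ for the number of edges of $P$. Logarithms are base~$2$.

\paragraph*{The Transition Oracle}
A call to the transition oracle at a vertex $v$ returns either ``off the path'' or a vertex $w$, which is $v$ itself or an out-neighbor of $v$. The \emph{truthful} answer is ``off the path'' if $v\notin P$, the successor of $v$ on $P$ if $v\in P$ and $v\ne t$, and $t$ if $v=t$. Any other answer is a \emph{lie}.

We assume that each call lies with probability at most $1/15$, conditioned on everything that came before it. An adversary may choose the content of each lie. This includes the model of~\cite{egs}, in which calls lie independently with probability $p_e<1/15$. A malformed answer is discarded, as it is there, and we count it as a lie that changes nothing.

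\section{Path-Guided Pushdown Random Walks}

We recall the walk of~\cite{egs}. It keeps a current vertex, $v$, and a stack, $S$. At first, $v=s$ and $S$ holds one copy of $s$. Each step calls the oracle at $v$ and applies one of four rules:
\begin{enumerate}
\item If the answer is ``off the path,'' set $v\leftarrow S.\mathsf{pop}()$, unless $v=s$, in which case do nothing.
\item If the answer is $v$, push $v$.
\item If the answer is $w\ne v$ and $v$ is on top of $S$, set $v\leftarrow S.\mathsf{pop}()$.
\item If the answer is $w\ne v$ and $v$ is not on top of $S$, push $v$ and set $v\leftarrow w$.
\end{enumerate}
The walk stops after step $j$, and outputs $v$, if there are more than $K_j$ copies of $v$ on top of~$S$. The \emph{thresholds} $K_j$ are positive integers chosen in advance. In~\cite{egs} they are all equal.

\begin{theorem}
\label{thm:main}
Let $0<\varepsilon<1$. For every DAG $G$, path $P$, and oracle as above, the walk stops at $t$ within $N$ steps with probability at least $1-\varepsilon$, in each of the following cases.
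\begin{description}
\item[(a) Fixed threshold.] Every $K_j$ equals an integer $K\ge\log(5|P|/\varepsilon)$, and $N=2|P|+4K+2$.
\item[(b) Growing threshold.] $K_j=\lceil\log(2j/\varepsilon)\rceil$, and $N=4|P|+6\lceil\log(1/\varepsilon)\rceil+14$.
\end{description}
\end{theorem}

In case~(b), and in case~(a) with the least allowed $K$, we have $N=\Theta(|P|+\log(1/\varepsilon))$ for every $P$. When $\varepsilon=n^{-c}$ and $|P|\le n^d$ for constants $c,d>0$, case~(a) allows $K=\lceil(c+d)\log n\rceil+3=\Theta(\log(1/\varepsilon))$. This gives Theorem~1 of~\cite{egs} with its original stopping rule.

\section{Correctness and Analysis}
\label{sec:analysis}

Read $S$ from bottom to top, followed by $v$, and call each pair of consecutive vertices an \emph{arc}. An arc is either an edge of $G$ or a \emph{loop} $(u,u)$. The list of arcs starts as one loop at~$s$. Rules~2 and~4 append an arc, and a pop deletes the last arc. An edge is never appended after a loop, because rule~3 applies instead. So the list is always a directed path from $s$ to $v$, followed by one loop at $v$ for each copy of $v$ on top of $S$.

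Call an arc \emph{right} if it is an edge of $P$ or a loop at $t$, and \emph{wrong} otherwise. The \emph{score} is
\[
\Phi=(\text{number of right arcs in the list})-(\text{number of wrong arcs in the list}).
\]
Let $\Phi_j$ be the score after $j$ steps, so $\Phi_0=-1$. To define $\Phi_j$ for all $j$, we imagine that the four rules continue to be applied after the walk has given its output.

\begin{lemma}
\label{lem:score}
A truthful answer raises $\Phi$ by $1$, and a lie lowers $\Phi$ by at most $1$.
\end{lemma}

\begin{proof}
A step appends or deletes at most one arc, which gives the second claim. If the answer is truthful, then rule~1 deletes an arc that ends outside $P$, rule~2 appends a loop at~$t$, rule~3 deletes a loop at a vertex other than $t$, and rule~4 appends an edge of $P$. Each of these deletes a wrong arc or appends a right one.
\end{proof}

\begin{lemma}
\label{lem:tail}
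For all $0\le i<j$ and all $x$, we have $\Pr(\Phi_j-\Phi_i\le x)\le 4^x\,2^{-(j-i)}$.
\end{lemma}

\begin{proof}
By \cref{lem:score}, each step multiplies $4^{-\Phi}$ by a factor whose expectation, given the past, is at most $\frac{14}{15}\cdot\frac14+\frac1{15}\cdot4=\frac12$. Hence $E[4^{\Phi_i-\Phi_j}]\le2^{-(j-i)}$. Now apply Markov's inequality to the event $4^{\Phi_i-\Phi_j}\ge4^{-x}$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}.]
The walk can fail in two ways.

First, it may still be running after step $N$. The list then has at most $K_N$ loops. It also has at most $|P|$ edges of $P$, since a directed path in a DAG repeats no edge. So $\Phi_N-\Phi_0\le|P|+K_N+1$. By \cref{lem:tail}, this has probability at most $4^{|P|+K_N+1}\,2^{-N}$.

Second, it may stop at some $v\ne t$ after a step $j\le N$. The list then ends with more than $K_j$ wrong loops. Let $i$ be the step that appended the first of these loops, with $i=0$ if it is the initial loop. That loop has stayed in the list ever since, so the list after step $j$ is the list after step $i$ followed by at least $K_j$ wrong loops. Thus $\Phi_j-\Phi_i\le-K_j$ for some $i<j$. By \cref{lem:tail} and a union bound over $i$, this has probability at most $\sum_{i<j}4^{-K_j}\,2^{-(j-i)}<4^{-K_j}$ for each $j$.

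Altogether,
\begin{equation}
\label{eq:main}
\Pr(\text{failure})\le4^{|P|+K_N+1}\,2^{-N}+\sum_{j=1}^N4^{-K_j}.
\end{equation}
It remains to substitute the parameters. In case~(a), the bound equals $(N+1)4^{-K}$. Since $N+1\le5|P|(K+1)\le5|P|\,2^K$, this is at most $5|P|\,2^{-K}\le\varepsilon$.

In case~(b), the sum is at most $\sum_{j\ge1}\varepsilon^2/(4j^2)\le\varepsilon/2$. Also $2^{K_N}\le4N/\varepsilon$, and $N^2\le2^{N/2}$ because $N\ge16$. So the first term is at most $\varepsilon^{-2}\,2^{2|P|+6-N/2}\le\varepsilon/2$.
\end{proof}

\section{Discussion}

We have derived both the speed and the correctness of the walk from one tail bound on one score. The geometric algorithms of~\cite{egs} search paths of polynomial length, so \cref{thm:main}(a) supplies the guarantee that they need with no change to the algorithms.

The constant $1/15$ only makes the arithmetic convenient. If lies have probability at most $p$, for a fixed $0<p<1/2$, then \cref{lem:tail} holds with $\lambda=\sqrt{(1-p)/p}$ in place of $4$ and $\rho=(1-p)/\lambda+p\lambda=2\sqrt{p(1-p)}<1$ in place of $1/2$. The bound in~\eqref{eq:main} becomes
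\[
\lambda^{|P|+K_N+1}\rho^N+\frac{\rho}{1-\rho}\sum_{j=1}^N\lambda^{-K_j}.
\]
So, with the thresholds and $N$ enlarged by constant factors, the same walk tolerates any such $p$ without taking majority votes.

\appendix

\section{Counterexamples}

The two examples below support remarks made in the introduction. The proof of \cref{thm:main} uses neither.

\subsection{Distance as a Potential}
\label{sec:distance}

Let $G$ consist of $P$ and the extra edge $(s,t)$, with $|P|\ge3$. The analysis for trees needs a distance that falls with each truthful answer and rises by at most a constant with each lie. Three natural candidates fail on $G$.
\begin{itemize}
\item The distance to $t$ in $G$ rises when a truthful answer moves the walk from $s$ to its successor on $P$.
\item The number of truthful answers needed to reach $t$ rises by $|P|$ when a lie sends the walk back along $(s,t)$.
\item If we unfold $G$ into the tree of all possible lists of arcs, then a truthful answer just after the walk crosses $(s,t)$ appends a loop. This moves the list further from the branch that follows $P$.
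\end{itemize}
The score $\Phi$ simply counts $(s,t)$ as one wrong arc for as long as it stays in the list.

\subsection{Fixed Thresholds on Long Paths}
\label{sec:fixed}

Let $G=P$ with $|P|\ge2$, and fix a threshold $K$ and a constant $0<p<1/15$. At each $v\ne t$, let the oracle answer $v$ independently with probability $p$ and answer truthfully otherwise. When the walk first reaches an internal vertex of $P$, the next $K+1$ answers are all lies with probability $p^{K+1}$, and in that event it stops there. So it reaches $t$ with probability at most
\[
(1-p^{K+1})^{|P|-1}\le\exp\bigl(-(|P|-1)\,p^{K+1}\bigr).
\]
Success with probability at least $1/2$ therefore requires $|P|-1\le p^{-(K+1)}$. In particular, for $\varepsilon\le1/2$, a fixed threshold $K=O(\log(1/\varepsilon))$ can guarantee success with probability $1-\varepsilon$ only when $|P|$ is polynomial in $1/\varepsilon$.

\end{document}
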